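\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\paragraph}[1]{\smallskip\noindent{\em #1}}

\begin{document}
\title{Small-Area Orthogonal Drawings\\ without 3-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biedl and Schmidt proved that every 3-connected graph of maximum degree at most
4 has an orthogonal drawing of area at most $\frac{9}{16}n^2+O(n)$. We give a
short, self-contained proof that needs neither a canonical order nor a case
analysis: cut a spanning tree into small pieces, and put the pieces into random
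cells of a square array. The proof makes no use of connectivity, and it lowers
the bound to $\frac14n^2+o(n^2)$.
\end{abstract}

\section{Introduction}

In an \emph{orthogonal drawing} of a graph, the vertices are distinct points of
the integer grid, and each edge is a path along grid-lines that joins its two
ends and avoids all other vertices. Apart from common ends, two edges may meet
only by crossing at a point where neither of them bends. A grid point has four
sides, so only \emph{4-graphs}, the graphs of maximum degree at most 4, can be
drawn in this way. The \emph{width} and \emph{height} of a drawing are the
numbers of grid columns and grid rows that it meets, and its \emph{area} is
their product.

Some 4-graphs on $n$ vertices need area $\Omega(n^2)$~\cite{Val81}, so the
question is the constant in front of $n^2$. It was brought down from
$4$~\cite{Sch95} to $1$ by Biedl and Kant~\cite{BK98}, and to about $0.76$ by
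Papakostas and Tollis~\cite{PT98}. For simple 3-connected 4-graphs, Biedl and
Schmidt~\cite{BS15} achieved area $\frac{9}{16}n^2+O(n)$. They insert the
vertices along a canonical order for non-planar 3-connected graphs, pair up
groups of this order, and show by a long case analysis that every pair saves a
grid-line. We know of no other proof of their theorem.

\paragraph{Our results: } We prove the bound $\frac{9}{16}n^2+O(n)$ for all
4-graphs by an elementary argument. As in~\cite{BS15}, the drawing can be
computed in linear time. A different choice of one parameter gives area
$\frac14n^2+O(n^{13/7})$. In particular, the constant $0.76$ can be beaten for
2-connected graphs, which was left open in~\cite{BS15}.

The proof rests on two observations. First, if small subtrees of a spanning
tree are kept together, then only about $n$ edges have to travel far. Second,
if these subtrees are placed at random, then such an edge crosses any given
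vertical or horizontal line with probability at most about $\frac12$. So about
$n/2$ rows and $n/2$ columns should be enough, and we show that they are.

The ingredients are classical. Routing wires with one turn through an array of
cells is standard in VLSI layout~\cite{KLR87}, and was analysed in a random
model by Raghavan and Thompson~\cite{RT84}. Tracks are assigned by the
left-edge rule of Hashimoto and Stevens~\cite{HS71}. Closest in spirit is the
array layout of complete graphs by Yeh and Parhami~\cite{YP98}, where vertices
are boxes and $m$ edges take area about $(m/2)^2$; square arrays are also used
for three-dimensional drawings in~\cite{BTW06}. Letting a balanced orientation
decide which end of an edge is vertical goes back at least to Biedl and
Kaufmann~\cite{BK97}, and the way we cut a tree is folklore (see
e.g.~\cite{Fre85}). As far as we know, only the combination is new. No result
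of these papers is needed below.

\section{Preliminaries}

Throughout, $G$ is a loopless 4-graph with $n$ vertices, and hence with at most
$2n$ edges. It need not be connected. The integer $k\geq 1$ is a parameter to
be chosen later.

\subsection{Orienting the edges}

\begin{observation}\label{obs:orient}
$G$ has an orientation in which all in-degrees and out-degrees are at most~2.
\end{observation}
\begin{proof}
Join a new vertex to all vertices of odd degree. Now all degrees are even, and
the old vertices still have degree at most 4. Orient each component along an
Euler tour and delete the new vertex.
\end{proof}

We fix such an orientation, and write $(u,v)$ for an edge directed from $u$
to~$v$.

\subsection{Grouping the vertices}

\begin{lemma}\label{lem:groups}
The vertices of $G$ can be partitioned into groups of size at most $4k$ such
that at most $n+2n/k$ edges join different groups.
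\end{lemma}
\begin{proof}
The bound is additive over components, so let $G$ be connected. Assume that
$n\geq k$, since otherwise one group will do. Traverse a rooted spanning tree
bottom-up. Whenever the remaining subtree of the current vertex has at least
$k$ vertices, cut it off and make it a group. This subtree consists of its root
and at most four subtrees with fewer than $k$ vertices each, so it has at most
$4k$ vertices. The fewer than $k$ vertices left at the end, if any, form one
more group.

At most $n/k$ tree edges are cut, and at most $2n-(n-1)=n+1$ edges are not in
the tree. Their total is at most $n+2n/k$.
\end{proof}

\section{Constructing the drawing}

Take a $k\times k$ array of \emph{cells} $(i,j)$, where $1\leq i,j\leq k$ and
$i$ is the horizontal coordinate. A \emph{placement} assigns a cell to each
vertex; many vertices may share a cell. Consider an edge $(u,v)$ with $u$ in
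cell $(a,b)$ and $v$ in cell $(c,d)$. Its \emph{horizontal leg} consists of the
cells from $(a,b)$ to $(c,b)$, and its \emph{vertical leg} of the cells from
$(c,b)$ to $(c,d)$. The end cells are included, so each leg has at least one
cell.

\subsection{From a placement to a drawing}

\begin{lemma}\label{lem:draw}
Let $t$ and $L$ be integers. Suppose that in some placement every cell holds at
most $t$ vertices, lies on at most $L$ horizontal legs, and lies on at most $L$
vertical legs. Then $G$ has an orthogonal drawing of width and height at most
$k(2t+L)$.
\end{lemma}
\begin{proof}
Give the horizontal leg of each edge $e$ a number $h(e)\in\{1,\dots,L\}$ such
that legs with a common cell get different numbers. This can be done greedily
in the order of the leftmost cells: all earlier legs that meet the current one
contain its leftmost cell, so there are at most $L-1$ of them. Give numbers
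$w(e)$ to the vertical legs in the same way.

\paragraph{Placing the vertices: } Expand every cell into a square of grid
points with $2t+L$ rows and $2t+L$ columns, numbered from 1 starting at the
bottom left. From now on, rows, columns and coordinates are local to a cell.
Put the $r$-th vertex of each cell at $(2r,2r)$, and call the four points
$\{2r-1,2r\}^2$ its \emph{block}. Make the following reservations.
\begin{itemize}
\item Each edge leaving the $r$-th vertex of a cell gets one of the columns
  $2r-1$ and $2r$ of that cell, and each edge entering it gets one of the rows
  $2r-1$ and $2r$. By Observation~\ref{obs:orient}, no two edges have to share.
\item Each edge $e$ gets row $2t+h(e)$ in all cells of its horizontal leg, and
  column $2t+w(e)$ in all cells of its vertical leg.
\end{itemize}
Thus no row or column of a cell is reserved for two edges.

\paragraph{Routing the edges: } Draw $e=(u,v)$ as in Fig.~\ref{fig:route}.
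Start at $u$ and go up the column that $e$ got from $u$, until row $2t+h(e)$.
Follow this row along the horizontal leg until column $2t+w(e)$ of its last
cell. Follow this column along the vertical leg until the row that $e$ got
from $v$, and go left along that row to $v$. If the column from $u$ has an odd
number, then the route begins with a unit step to the left. If the row from $v$
has an odd number, then it ends with a unit step up. The route does not cross
itself, even if $u$ and $v$ share a cell, because its first part lies above the
diagonal of the cell and its last part lies below.

A block is entered only by the edges incident to its vertex, and inside the
block these meet only at that vertex. Outside the blocks, each edge stays on
rows and columns reserved for it, and at each of its bends both the row and the
column are reserved for it. So no two edges overlap, and no edge meets a bend
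of another edge or a vertex other than its ends.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,>=stealth,baseline=-1cm]
\fill[gray!25] (0.6,0.6) rectangle (2.4,2.4);
\draw[thick,->] (2,2)--(2,5);
\draw[thick,->] (2,2)--(1,2)--(1,5);
\draw[thick,->] (5,2)--(3,2); \draw[thick] (3,2)--(2,2);
\draw[thick,->] (5,1)--(3,1); \draw[thick] (3,1)--(2,1)--(2,2);
\fill (2,2) circle (0.18);
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[scale=0.4,baseline=0cm]
\foreach \x in {0,6} \foreach \y in {0,6} {
  \fill[gray!25] (\x+0.6,\y+0.6) rectangle (\x+2.4,\y+2.4);
  \fill[gray!25] (\x+2.6,\y+2.6) rectangle (\x+4.4,\y+4.4);
  \draw (\x+0.5,\y+0.5) rectangle (\x+6.5,\y+6.5);
  \fill (\x+2,\y+2) circle (0.2);
  \fill (\x+4,\y+4) circle (0.2);
}
\draw[very thick] (4,4)--(3,4)--(3,5)--(12,5)--(12,7)--(8,7)--(8,8);
\node at (4.9,3.8) {$u$};
\node at (7.7,8.9) {$v$};
\end{tikzpicture}
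\caption{(Left) The four routes at a vertex; its block is shaded. (Right) The
route of an edge $e=(u,v)$, for $k=t=L=2$, $h(e)=1$ and $w(e)=2$.}
\label{fig:route}
\end{figure}

\subsection{Choosing the placement}

It remains to find a placement with small $t$ and $L$. The next lemma provides
one; its proof is in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:place}
Let $D=7\sqrt{nk^3}$. Some placement satisfies the hypothesis of
Lemma~\ref{lem:draw} with
\[
t\leq \frac{n}{k^2}+D
\qquad\text{and}\qquad
L\leq \frac{n}{2k}+\frac{9n}{k^2}+D .
\]
\end{lemma}

Together, the two lemmas give a drawing whose width and height are at most
\begin{equation}\label{eq:side}
k(2t+L)\;\leq\;\frac n2+\frac{11n}{k}+21\sqrt{nk^5}.
\end{equation}
For $k=50$ this is $0.72n+O(\sqrt n)$, which is at most $\frac34n+O(1)$.
Squaring gives the theorem of Biedl and Schmidt, without the assumption of
3-connectivity.

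\begin{theorem}\label{thm:main}
Every 4-graph on $n$ vertices has an orthogonal drawing with width and height
at most $\frac34n+O(1)$, and hence with area at most $\frac9{16}n^2+O(n)$.
\end{theorem}

For $k=\lceil n^{1/7}\rceil$, the bound~\eqref{eq:side} is
$\frac n2+O(n^{6/7})$, and we get more.

\begin{theorem}\label{thm:quarter}
Every 4-graph on $n$ vertices has an orthogonal drawing with area at most
$\frac14n^2+O(n^{13/7})$.
\end{theorem}

\section{Proof of Lemma~\ref{lem:place}}\label{sec:proof}

Put each group of Lemma~\ref{lem:groups} into a cell chosen uniformly at
random, independently of the other groups. Every cell has three
\emph{counters}: the numbers of its vertices, of the horizontal legs through
it, and of the vertical legs through it. We bound their expectations, and then
show that all $3k^2$ counters can be close to their expectations at the same
time.

\paragraph{Expectations: } The expected number of vertices in cell $(i,j)$ is
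$n/k^2$. The horizontal leg of an edge inside a group is a single random cell,
so it contains $(i,j)$ with probability $1/k^2$. For an edge from cell $(a,b)$
to cell $(c,d)$ that joins different groups, the coordinates $a,b,c,d$ are
independent and uniform. Its horizontal leg contains $(i,j)$ exactly if $b=j$
and $i$ equals $a$, equals $c$, or lies strictly between them. This has
probability at most
\[
\frac1k\left(\frac2k+\frac{2(i-1)(k-i)}{k^2}\right)
\;\leq\;\frac1k\left(\frac2k+\frac12\right).
\]
So the expected number of horizontal legs through $(i,j)$ is at most
\[
\frac{2n}{k^2}+\left(n+\frac{2n}k\right)\frac1k\left(\frac2k+\frac12\right)
\;=\;\frac n{2k}+\frac{5n}{k^2}+\frac{4n}{k^3}
\;\leq\;\frac n{2k}+\frac{9n}{k^2}.
\]
By symmetry, the same bound holds for vertical legs.

\paragraph{Deviations: } Each counter $X$ is a sum of at most $2n$ indicator
variables, one per vertex or one per edge. An indicator is determined by the
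cells of at most two groups, and a group has at most $4k$ vertices and at most
$16k$ incident edges. Hence each indicator is independent of all but at most
$32k$ indicators of the sum, itself included. The covariance of two indicators
is at most $\frac14$, so $\Var X\leq 2n\cdot 32k\cdot\frac14=16nk$. Summing
over all counters, we find that
\[
\Phi=\sum_X\,(X-\Ex X)^2
\qquad\text{satisfies}\qquad
\Ex\,\Phi\leq 3k^2\cdot16nk\leq D^2 .
\]
Some placement therefore has $\Phi\leq D^2$, and in this placement no counter
exceeds its expectation by more than $D$. This proves Lemma~\ref{lem:place},
and with it Theorems~\ref{thm:main} and~\ref{thm:quarter}.\qed

\paragraph{Run-time: } For constant $k$, and so for Theorem~\ref{thm:main}, the
drawing can be found deterministically in $O(n)$ time. The orientation and the
groups come from graph traversals. The numbers $h(e)$ and $w(e)$ come from a
bucket sort and a sweep that keeps a list of free numbers. For the placement,
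use the method of conditional expectations~\cite{AS16}: fix the groups one at a
time, always choosing a cell that minimizes the conditional expectation of
$\Phi$. This expectation never increases, so we end with $\Phi\leq D^2$. To
evaluate it, maintain the conditional mean and variance of each counter. They
are sums of probabilities of single indicators and of covariances of indicators
that share a group. Each such term depends on at most three groups, and each
group occurs in $O(1)$ terms. So a group is placed in constant time.

\section{Conclusion}

A random placement of small subtrees gives the area bound of Biedl and Schmidt
for every 4-graph, and even the constant $\frac14$. The gain is asymptotic: our
lower-order terms are large, and an edge may have five bends, so the algorithms
of~\cite{PT98,BS15} remain preferable for graphs of practical size. Some
questions suggest themselves:
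\begin{itemize}
\item What is the infimum of all $c$ such that every 4-graph can be drawn with
  area $cn^2+o(n^2)$? A placement that exploits more of the graph than a
  spanning tree might go below $\frac14$.
\item Can area $\frac14n^2+o(n^2)$ be achieved with two bends per edge?
\item Can the error term in Theorem~\ref{thm:quarter} be reduced to $O(n)$,
  with a small constant?
\end{itemize}

\end{document}
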